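\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prob}[lem]{Problem}
\newtheorem{prop}[lem]{Proposition}

\newcommand{\G}{\Gamma}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Cay}{\mathrm{Cay}}

\begin{document}
\title{On groups for which the Henson graphs are Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Henson graph $H_n$ is the countable homogeneous graph whose finite induced subgraphs are exactly the finite $K_n$-free graphs. For $n\ge 4$, an argument of Henson shows that $H_n$ is not a Cayley graph of an abelian group, while Cherlin proved that it is a Cayley graph of certain free and nilpotent groups. In this paper, we determine all the groups that occur: for $n\ge 4$, the graph $H_n$ is a Cayley graph of a countable group $G$ if and only if the FC-centre of $G$ has infinite index (the FC-centre consists of the elements with finitely many conjugates). The same criterion holds for the Henson digraphs whose forbidden tournaments have at least four vertices, and a group that fails it has no action with finitely many orbits on any of these structures. As an application, a finitely generated group acts regularly on $H_n$, $n\ge4$, exactly when it is not virtually abelian.
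\end{abstract}

\section{Introduction}

Let $G$ be a group and let $S=S^{-1}$ be a subset of $G\setminus\{1\}$. The {\em Cayley graph} $\Cay(G,S)$ has the elements of $G$ as vertices, with $x$ and $y$ adjacent when $xy^{-1}\in S$. Up to isomorphism, the Cayley graphs of $G$ are the graphs on which $G$ acts regularly by automorphisms. Cayley digraphs are defined likewise. A graph or digraph is {\em homogeneous} if every isomorphism between two of its finite induced subgraphs extends to an automorphism. For $n\ge 3$, the {\em Henson graph} $H_n$ is the countable homogeneous graph whose finite induced subgraphs are the finite $K_n$-free graphs \cite{H1}. For a non-empty family $\T$ of finite tournaments, the {\em Henson digraph} $H(\T)$ is obtained in the same way from the finite oriented graphs containing no member of $\T$. There are $2^{\aleph_0}$ Henson digraphs \cite{H2}.

By the theorem of Lachlan and Woodrow~\cite{LW}, a countably infinite homogeneous graph is, up to complementation, a disjoint union of complete graphs, the random graph, or a Henson graph. Regular actions on the random graph were studied by Cameron and Johnson~\cite{CJ} in their work on B-groups. Cameron~\cite{C1} then took up the following general problem, which we state in the form given by Cherlin.

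\begin{prob}\label{P}
{\rm (\cite{C1,Ch})} Given a countable homogeneous structure $\G$, determine the countably infinite groups that embed in $\Aut(\G)$ as regular subgroups.
\end{prob}

For the graphs $H_n$ the problem goes back to Henson~\cite{H1}, who showed that $\Z$ acts regularly on $H_3$, but not on $H_n$ for $n\ge4$. Cameron~\cite{C1} proved that, for $n\ge 4$, the graph $H_n$ is not of the form $\Cay(G,S)$ with $S$ closed under conjugation. This excludes all abelian groups, and he asked whether $H_n$ is a Cayley graph at all. Cherlin~\cite{Ch} answered the question by constructing regular actions of the free group of countable rank and of the free nilpotent group of class $2$ and countable rank. He also explored the range of groups to which his construction applies, and adapted it to digraphs and metric spaces. A recent account is given in \cite[Section~7.2]{C2}. To our knowledge, the groups acting regularly on $H_n$ have not been determined for any $n$.

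We solve Problem~\ref{P} for all $H_n$ with $n\ge 4$, and for the corresponding Henson digraphs. The {\em FC-centre} of a group $G$ is the normal subgroup
$$
\Delta(G)=\{g\in G : |G:C_G(g)|<\infty\}
$$
formed by the elements with finitely many conjugates.

\begin{thm}\label{main}
Let $\G=H_n$ with $n\ge4$, or let $\G=H(\T)$, where $\T$ is a non-empty family of finite tournaments with at least four vertices each. For a countable group $G$, the following are equivalent:
\begin{enumerate}[(i)]
\item $G$ acts regularly on $\G$, that is, $\G$ is a Cayley (di)graph of $G$.
\item $G$ acts on $\G$ with finitely many orbits on vertices.
\item $\Delta(G)$ has infinite index in $G$.
\end{enumerate}
\end{thm}

The action in (ii) need not be faithful, and its stabilizers are arbitrary. Condition (iii) depends on neither $n$ nor $\T$, and it places no restriction on torsion or on the number of generators.

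Section~2 introduces a class of coloured graphs which contains both families in Theorem~\ref{main}, and states the known results that we use. The theorem is proved for this whole class. In Section~3 we derive the necessity of (iii) from a property of finite sets of automorphisms, and in Section~4 we construct the regular actions. At the end of Section~4 we give some applications and a sufficient condition for $H_3$. The criterion of Theorem~\ref{main} is false for $H_3$, and we do not solve Problem~\ref{P} for that graph.

\section{Preliminaries}

Groups act on the right, and $x^f$ is the image of a point $x$ under $f$. By a {\em coset} we mean a left or right coset of a subgroup, and its {\em index} is the index of that subgroup. A right coset is a left coset of a conjugate subgroup, so the side does not matter.

Let $C$ be a non-empty countable set of colours, with a map $c\mapsto c^*$ from $C$ to itself such that $c^{**}=c$. Let $0$ be a symbol not in $C$, and put $0^*=0$. A {\em coloured graph} is a set $V$ with a function $\chi:V\times V\to C\cup\{0\}$ such that
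$$
\chi(x,x)=0\quad\text{and}\quad \chi(y,x)=\chi(x,y)^*\qquad (x,y\in V).
$$
Isomorphisms are required to preserve $\chi$. Two vertices $x,y$ are {\em adjacent} if $\chi(x,y)\ne0$, and a {\em clique} is a set of pairwise adjacent vertices. A coloured graph is {\em complete} if its vertex set is a clique.

Let $\F$ be a non-empty family of finite complete coloured graphs with at least three vertices each. A coloured graph is {\em $\F$-free} if none of its induced subgraphs is isomorphic to a member of $\F$. Let $W$ be a finite set of vertices of an $\F$-free coloured graph. A {\em type} on $W$ is a function $\tau:W\to C\cup\{0\}$, and its {\em support} is the set on which it is non-zero. Denote by $W[\tau]$ the coloured graph obtained from the subgraph induced on $W$ by adding a vertex $\infty$ with $\chi(\infty,w)=\tau(w)$ for $w\in W$. The type is {\em admissible} if $W[\tau]$ is $\F$-free. A vertex $z$ {\em realizes} $\tau$ if $z\notin W$ and $\chi(z,w)=\tau(w)$ for all $w\in W$.

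Since the members of $\F$ are complete, two $\F$-free coloured graphs can be amalgamated over a common induced subgraph by adding no further edges. Hence Fra\"{\i}ss\'e's theorem gives the following.

\begin{prop}\label{Fr}
{\rm (see \cite[Section~7.1]{Ho})}
Up to isomorphism, there is a unique countable $\F$-free coloured graph $H(\F)$ in which every admissible type on a finite set is realized. It is homogeneous, and every finite $\F$-free coloured graph embeds in it.
\end{prop}

If $C=\{c\}$, then coloured graphs are ordinary graphs and $H(\{K_n\})=H_n$. If $C=\{c,c^*\}$ with $c\ne c^*$, then they are oriented graphs and we obtain the Henson digraphs.

A {\em connection function} on a group $G$ is a function $\varphi:G\to C\cup\{0\}$ with $\varphi(1)=0$ and $\varphi(g^{-1})=\varphi(g)^*$ for all $g\in G$. It defines a coloured graph $\Cay(G,\varphi)$ on $G$ by $\chi(x,y)=\varphi(xy^{-1})$. The right translations form a regular group of automorphisms of $\Cay(G,\varphi)$.

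We need two more classical facts. The first is due to B.~H.~Neumann.

\begin{prop}\label{Neu}
{\rm (\cite{N})} No group is a union of finitely many cosets of infinite index.
\end{prop}

Let $\beta G$ be the space of ultrafilters on $G$, in which the sets $\{p : A\in p\}$, $A\subseteq G$, form a basis of clopen sets. It is a semigroup under the product defined by
\begin{equation}\label{Eq-prod}
A\in pq\iff \{x\in G : x^{-1}A\in q\}\in p .
\end{equation}
The second fact is a case of the Ellis--Numakura lemma.

\begin{prop}\label{EN}
{\rm (see \cite[Theorem~2.5 and Chapter~4]{HS})} Every non-empty closed subsemigroup of $\beta G$ contains an element $p$ with $pp=p$.
\end{prop}

\section{Properties of automorphisms of Henson graphs}

In this section every member of $\F$ has at least four vertices, $\G=H(\F)$, and $V$ is the vertex set of $\G$. Fix a member $T$ of $\F$ with the least number $n$ of vertices. Write its vertex set as $\{a,b,t_1,\ldots,t_{n-2}\}$, and put $c=\chi(a,b)$. For $f\in\Aut(\G)$, let
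$$
Y_f=\{z\in V : \chi(z,z^f)=c\}.
$$

We call a type {\em small} if every clique in its support has at most $n-2$ vertices. If $\tau$ is a small type on $W$, then the cliques of $W[\tau]$ through $\infty$ have fewer than $n$ vertices. Thus small types are admissible, and so they are realized in $\G$. We say that a type {\em excludes} a set $Y\subseteq V$ if no vertex of $Y$ realizes it. In that case every extension of the type to a larger finite set also excludes $Y$.

\begin{lem}\label{L-moved}
Let $1\ne f\in\Aut(\G)$, and let $\tau$ be a small type on a finite set $W\subset V$. Then $\tau$ is realized by a vertex that is moved by $f$.
\end{lem}

\begin{proof}
If a vertex $x$ is adjacent to $v$ but not to $v^f$, then $x^f\ne x$, because $x^f$ is adjacent to $v^f$. When $v^f\ne v$, there is such a vertex $x$ outside any given finite set. Hence $f$ moves infinitely many vertices, and we can choose a moved vertex $u\notin W$.

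Next choose a vertex $v$ outside $W\cup W^{f^{-1}}\cup\{u,u^f\}$ whose only neighbour in this set is $u$. Then $v$ is moved by $f$, neither $v$ nor $v^f$ lies in $W$, and $v$ has no neighbour in $W$. Extend $\tau$ by $\tau(v)=c$ and $\tau(v^f)=0$. The extended type is small, and every vertex realizing it is moved by $f$.
\end{proof}

The configuration in the next lemma, a clique together with its image under an automorphism, comes from Henson's proof that $H_n$ has no transitive automorphism for $n\ge4$ (see \cite{H1,C1}). We need to place it away from a prescribed finite set, and to allow automorphisms with fixed points.

\begin{lem}\label{L-one}
Let $f\in\Aut(\G)$ and let $W\subset V$ be finite. Then there is a finite set $U\subset V\setminus W$, with no edges between $U$ and $W$, and a small type on $U$ that excludes $Y_f$.
\end{lem}

\begin{proof}
If $f=1$, then $Y_f=\emptyset$ and we take $U=\emptyset$. Let $f\ne1$. We choose vertices $x_1,\ldots,x_{n-2}$ in turn. Given $x_1,\ldots,x_{i-1}$, put
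$$
P_i=W\cup\{x_1,\ldots,x_{i-1}\}\quad\text{and}\quad R_i=P_i\cup P_i^{\,f}\cup P_i^{\,f^{-1}}.
$$
By Lemma~\ref{L-moved}, there is a vertex $x_i\notin R_i$ which is moved by $f$, satisfies $\chi(x_i,x_j)=\chi(t_i,t_j)$ for all $j<i$, and has no other neighbour in $R_i$. Let
$$
X=\{x_1,\ldots,x_{n-2}\},\qquad y_i=x_i^{f^{-1}},\qquad U=X\cup\{y_1,\ldots,y_{n-2}\}.
$$

By construction, $x_i\ne x_j^{f^{\pm1}}$ whenever $j\le i$, and hence for all $i$ and $j$. Thus $X$ is disjoint from $X^f$ and $X^{f^{-1}}$. It is also disjoint from $W$ and $W^f$. In particular, $U$ consists of $2(n-2)$ distinct vertices outside $W$.

Let $j<i$. The vertices $x_j^{f^{-1}}$ and $x_j^f$ lie in $R_i\setminus X$, so $x_i$ is adjacent to neither of them. In other words, $x_i$ is not adjacent to $y_j$, and $y_i$ is not adjacent to $x_j$. Similarly, for every $i$ and every $w\in W$ we have $w,w^f\in R_i\setminus X$, so neither $x_i$ nor $y_i$ is adjacent to $w$. It follows that there are no edges between $U$ and $W$, and that every clique in $U$ is contained in $X$, in $X^{f^{-1}}$, or in one of the pairs $\{x_i,y_i\}$. As $n\ge4$, every type on $U$ is small.

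Define $\sigma(x_i)=\chi(a,t_i)$ and $\sigma(y_i)=\chi(b,t_i)$ for all $i$. Suppose that some $z\in Y_f$ realizes $\sigma$. Then
$$
\chi(z,z^f)=\chi(a,b),\qquad \chi(z,x_i)=\chi(a,t_i),\qquad \chi(z^f,x_i)=\chi(z,y_i)=\chi(b,t_i).
$$
Hence $X\cup\{z,z^f\}$ induces a copy of $T$ in $\G$, which is impossible. So $\sigma$ excludes $Y_f$.
\end{proof}

A set $I\subseteq V$ is {\em $c$-independent} if $\chi(x,y)\ne c$ for all $x,y\in I$.

\begin{lem}\label{L-cover}
The set $V$ is not a union of finitely many $c$-independent sets and finitely many sets $Y_f$ with $f\in\Aut(\G)$.
\end{lem}

\begin{proof}
Given finitely many sets of these two kinds, it is enough to build a small type that excludes all of them.

Call a $c$-independent set $I$ {\em dominated} if there is a finite set $W_I\subset V$ such that each vertex of $I$ lies in $W_I$ or has a neighbour in $W_I$. Let $W$ be the union of the sets $W_I$ over the dominated sets $I$ in our list, and let $\tau$ be the zero type on $W$. It excludes all these sets.

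Now take the remaining $c$-independent sets one at a time. Such a set $I$ is not dominated, so it contains a vertex $v$ which is outside the current domain of $\tau$ and has no neighbour there. Extend $\tau$ by $\tau(v)=c$. Since $I$ is $c$-independent and $v\in I$, the new type excludes $I$.

Finally, take the sets $Y_f$ one at a time. Apply Lemma~\ref{L-one} to $f$ and the current domain of $\tau$, and extend $\tau$ by the resulting type on $U$. The new type excludes $Y_f$.

At each step we have added a small type on a set with no edges to the previous domain. Therefore the final type is small.
\end{proof}

The necessary condition in Theorem~\ref{main} is a consequence of this lemma.

\begin{cor}\label{C-nec}
If a group $G$ acts on $\G$ with finitely many orbits on $V$, then $\Delta(G)$ has infinite index in $G$.
\end{cor}

\begin{proof}
Suppose that $\Delta(G)$ has finite index. Then it has finitely many orbits on $V$. Let $O$ be one of them, and assume that $O$ is not $c$-independent. Then $\chi(v,v^s)=c$ for some $v\in O$ and $s\in\Delta(G)$. For each vertex $z=v^h$ of $O$, where $h\in\Delta(G)$, we have
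$$
\chi\big(z,z^{h^{-1}sh}\big)=\chi(v^h,v^{sh})=c .
$$
Thus $O$ is covered by the sets $Y_f$, where $f$ runs over the automorphisms induced by the finitely many conjugates of $s$. Doing this for every orbit that is not $c$-independent, we obtain a cover of $V$ forbidden by Lemma~\ref{L-cover}.
\end{proof}

\section{Proof of Theorem~\ref{main}}

In the next three lemmas $G$ is a countable group in which $\Delta=\Delta(G)$ has infinite index, and every member of $\F$ has at least four vertices. As in \cite{CJ,C1,Ch}, we define a connection function finitely many values at a time, realizing one type at each step. Two points make this work under our hypothesis alone. The function is kept zero on $\Delta$, and the triangles that we cannot control turn out to lie in no larger clique.

For $a,b\in G$, put $Q(a,b)=\{z\in G : zaz=b\}$. This is a translate of the set of square roots of $ba$. A lemma relating covers by such sets to the FC-centre is due to Kabenyuk (see its use in \cite{S}), who also studied square roots by means of sets of finite products \cite{K}. We need a version which allows cosets in the cover as well.

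\begin{lem}\label{L-quad}
The group $G$ is not a union of finitely many cosets of infinite index and finitely many sets $Q(a,b)$.
\end{lem}

\begin{proof}
Let $\mathcal{U}$ be the set of ultrafilters on $G$ that contain no coset of infinite index. It is closed in $\beta G$, and it is non-empty by Proposition~\ref{Neu}. If $A$ is a coset of infinite index, then so is every $x^{-1}A$. Hence Eq.~\eqref{Eq-prod} shows that $\mathcal U$ is a subsemigroup. By Proposition~\ref{EN}, there is $p\in\mathcal U$ with $pp=p$.

Suppose that $G$ has a cover as in the statement. One of its members belongs to $p$, and this must be a set $Q=Q(a,b)$. Since $pp=p$, the set
$$
Q_0=\{x\in Q : x^{-1}Q\in p\}
$$
also belongs to $p$. Fix $x\in Q_0$, and let $y\in Q\cap x^{-1}Q$. Then
$$
xax=yay=xyaxy=b .
$$
The first and third expressions give $yaxy=ax$, and the second gives $ya=by^{-1}$. Consequently
$$
y^{-1}xy=b^{-1}ax .
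$$
The right side does not depend on $y$, so $Q\cap x^{-1}Q$ lies in one coset of $C_G(x)$. This coset belongs to $p$, and therefore it has finite index. Thus $x\in\Delta$. We have shown that $Q_0\subseteq\Delta$. Hence $\Delta\in p$, although $\Delta$ has infinite index, a contradiction.
\end{proof}

\begin{lem}\label{L-generic}
Let $D$ and $W$ be finite subsets of $G$. Then there is $z\in G$ such that the set $E=zW^{-1}$ has the following properties:
\begin{enumerate}[(i)]
\item $E\cap(DD\cup\Delta)=\emptyset$.
\item $EE\cap(D\cup E)=\emptyset$.
\item $EE^{-1}\cap D\subseteq\Delta$.
\end{enumerate}
\end{lem}

\begin{proof}
We show that the elements $z$ violating (i), (ii) or (iii) are covered by finitely many sets of the kinds in Lemma~\ref{L-quad}. Note that singletons are cosets of infinite index, as $G$ is infinite.

If (i) fails, then $z$ lies in the finite set $DDW$ or in one of the cosets $\Delta w$ with $w\in W$.

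If (ii) fails, then $zu^{-1}zv^{-1}=d$ or $zu^{-1}zv^{-1}=zw^{-1}$, where $u,v,w\in W$ and $d\in D$. In the first case $z\in Q(u^{-1},dv)$, and in the second case $z=uw^{-1}v$.

If (iii) fails, then $z(u^{-1}v)z^{-1}=d$, where $u,v\in W$ and $d\in D\setminus\Delta$. For fixed $u,v$ and $d$, all solutions $z$ lie in one coset of $C_G(d)$, and this subgroup has infinite index.
\end{proof}

A {\em stage} is a pair $(D,\varphi)$, where $D=D^{-1}$ is a finite subset of $G$ containing $1$, and $\varphi$ is a connection function such that
\begin{itemize}
\item $\varphi(g)=0$ for all $g\notin D$ and all $g\in\Delta$, and
\item $\Cay(G,\varphi)$ is $\F$-free.
\end{itemize}
A stage $(D',\varphi')$ {\em extends} $(D,\varphi)$ if $D\subseteq D'$ and $\varphi'$ agrees with $\varphi$ on $D$.

\begin{lem}\label{L-step}
Let $(D,\varphi)$ be a stage, let $W\subset G$ be a finite set with $WW^{-1}\subseteq D$, and let $\tau$ be a type on $W$ that is admissible in $\Cay(G,\varphi)$. Then there are a stage $(D',\varphi')$ extending $(D,\varphi)$ and an element $z\in G\setminus W$ such that
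$$
zw^{-1}\in D'\quad\text{and}\quad \varphi'(zw^{-1})=\tau(w)\qquad\text{for all } w\in W.
$$
\end{lem}

\begin{proof}
Take $z$ and $E=zW^{-1}$ from Lemma~\ref{L-generic}. Since $1\in D=D^{-1}$, parts (i) and (ii) of that lemma show that $D$, $E$ and $E^{-1}$ are pairwise disjoint. In particular, $1\notin E$, so $z\notin W$. Put $D'=D\cup E\cup E^{-1}$. Define
$$
\varphi'(zw^{-1})=\tau(w)\quad\text{and}\quad\varphi'(wz^{-1})=\tau(w)^*\qquad(w\in W),
$$
and let $\varphi'$ agree with $\varphi$ elsewhere. Then $\varphi'$ is a connection function. It vanishes outside $D'$, and it vanishes on $\Delta$ because $E\cap\Delta=\emptyset$. It remains to prove that $\Sigma=\Cay(G,\varphi')$ is $\F$-free.

Call an edge $\{x,y\}$ of $\Sigma$ {\em old} if $yx^{-1}\in D$, and {\em new} otherwise. For an old edge we have $yx^{-1}\in D\setminus\Delta$. For a new edge, exactly one of $yx^{-1}$ and $xy^{-1}$ lies in $E$, and we write $x\to y$ if $yx^{-1}\in E$. This orientation of the new edges is auxiliary, and is unrelated to their colours.
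\medskip

\noindent{\bf Claim~1.} Every triangle of $\Sigma$ has one of the following forms:
\begin{enumerate}[(a)]
\item three old edges;
\item an old edge $\{x,v\}$ and new edges $x\to y$ and $v\to y$;
\item three new edges $x\to y\to v\to x$.
\end{enumerate}

If a triangle $\{x,y,v\}$ has $x\to y$ as its only new edge, then
$$
yx^{-1}=(yv^{-1})(vx^{-1})\in E\cap DD,
$$
contrary to Lemma~\ref{L-generic}(i). If it has edges $x\to v\to y$, and its third edge is old or is oriented as $x\to y$, then
$$
yx^{-1}=(yv^{-1})(vx^{-1})\in EE\cap(D\cup E),
$$
contrary to Lemma~\ref{L-generic}(ii). If it has edges $x\to y$ and $x\to v$, and $\{y,v\}$ is old, then
$$
yv^{-1}=(yx^{-1})(vx^{-1})^{-1}\in EE^{-1}\cap(D\setminus\Delta),
$$
contrary to Lemma~\ref{L-generic}(iii). Only the forms (a)--(c) are left.
\medskip

\noindent{\bf Claim~2.} Let $K$ be a clique of $\Sigma$ which has at least four vertices and contains a new edge $x\to y$. Then $v\to y$ for all $v\in K\setminus\{y\}$.
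\medskip

By Claim~1, for each $v\in K\setminus\{x,y\}$, either $\{x,v\}$ is old and $v\to y$, or else $y\to v\to x$. Suppose that the second alternative holds for some $v$, and take a fourth vertex $v'\in K$. If the first alternative holds for $v'$, then the triangle $\{x,v,v'\}$ has the old edge $\{x,v'\}$ and the new edge $v\to x$. If the second holds for $v'$, then the triangle $\{y,v,v'\}$ has the edges $y\to v$ and $y\to v'$. Neither triangle has one of the forms (a)--(c). This proves Claim~2.
\medskip

Now suppose that a set $K$ induces a member of $\F$ in $\Sigma$. Then $K$ is a clique with at least four vertices. Since $\Cay(G,\varphi)$ is $\F$-free, $K$ contains a new edge $x\to y$. By Claim~2, for each $v\in K\setminus\{y\}$ there is $w\in W$ with $yv^{-1}=zw^{-1}$, that is, with $vy^{-1}z=w$. Thus the right translation by $y^{-1}z$, which is an automorphism of $\Sigma$, maps $K$ into $W\cup\{z\}$. As $WW^{-1}\subseteq D$, the subgraph of $\Sigma$ induced on $W\cup\{z\}$ is isomorphic to $W[\tau]$. This contradicts the admissibility of $\tau$.
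\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
We prove the theorem for $\G=H(\F)$, where $\F$ is any non-empty family of finite complete coloured graphs with at least four vertices each. Clearly (i) implies (ii), and (ii) implies (iii) by Corollary~\ref{C-nec}.

Assume (iii). Since $G$ and $C$ are countable, we can list all pairs $(W_k,\tau_k)$, $k\ge1$, consisting of a finite subset $W_k$ of $G$ and a function $\tau_k:W_k\to C\cup\{0\}$. We construct stages $(D_k,\varphi_k)$, each extending the previous one, starting with $D_0=\{1\}$ and $\varphi_0=0$. Given $(D_{k-1},\varphi_{k-1})$, consider the stage
$$
(D_{k-1}\cup W_kW_k^{-1},\,\varphi_{k-1}).
$$
If $\tau_k$ is not admissible in $\Cay(G,\varphi_{k-1})$, let this stage be $(D_k,\varphi_k)$. If $\tau_k$ is admissible, apply Lemma~\ref{L-step} to this stage and $\tau_k$, obtaining a stage $(D_k,\varphi_k)$ and an element $z_k$.

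The sets $D_k$ exhaust $G$. Hence there is a unique connection function $\varphi$ that agrees with $\varphi_k$ on $D_k$ for every $k$. The coloured graphs $\Cay(G,\varphi)$ and $\Cay(G,\varphi_{k-1})$ induce the same subgraph on $W_k$. Since every finite subset of $G$ occurs as some $W_k$, it follows that $\Cay(G,\varphi)$ is $\F$-free. It also follows that, if $\tau_k$ is admissible in $\Cay(G,\varphi)$, then it was admissible at step $k$. In that case $z_kW_k^{-1}\subseteq D_k$, and $z_k$ realizes $\tau_k$ in $\Cay(G,\varphi)$. By Proposition~\ref{Fr}, $\Cay(G,\varphi)\cong H(\F)$, and (i) holds.
\end{proof}

We turn to some applications. The criterion is particularly simple for finitely generated groups and for torsion-free nilpotent groups, and it also decides which groups act semiregularly with a given finite number of orbits.

\begin{cor}\label{C-app}
Let $\G$ be as in Theorem~\ref{main}, and let $G$ be a countable group.
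\begin{enumerate}[(i)]
\item If $G$ is finitely generated, then $G$ acts regularly on $\G$ if and only if it has no abelian subgroup of finite index.
\item If $G$ is torsion-free and nilpotent, then $G$ acts regularly on $\G$ if and only if it is non-abelian.
\item For each integer $m\ge1$, the group $G$ acts semiregularly on $\G$ with exactly $m$ orbits if and only if $\Delta(G)$ has infinite index.
\end{enumerate}
\end{cor}

\begin{proof}
(i): An abelian subgroup of finite index is contained in $\Delta(G)$. Conversely, if $\Delta(G)$ has finite index, then it is finitely generated. Its centre is the intersection of $\Delta(G)$ with the centralizers of finitely many generators, and so it has finite index in $G$.

(ii): Roots in a torsion-free nilpotent group are unique. Thus, if $x$ commutes with $y^k$ for some $k\ge1$, then $(x^{-1}yx)^k=y^k$, and so $x$ commutes with $y$. An element of $\Delta(G)$ commutes with a positive power of every element, and hence $\Delta(G)=Z(G)$. If this subgroup has finite index, then every element has a positive power which is central, and the same observation shows that $G$ is abelian. Now apply Theorem~\ref{main}.

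(iii): Necessity is part of Theorem~\ref{main}. If $\Delta(G)$ has infinite index in $G$, then $\Delta(G\times\Z_m)=\Delta(G)\times\Z_m$ has infinite index in $G\times\Z_m$. So $G\times\Z_m$ acts regularly on $\G$, and its subgroup $G$ is semiregular with $m$ orbits.
\end{proof}

For $H_3$, the condition $|G:\Delta(G)|=\infty$ is neither necessary nor sufficient. It is not necessary because $\Z$ acts regularly on $H_3$ \cite{H1}. To see that it is not sufficient, let $G$ be the group of upper unitriangular $3\times3$ matrices over the polynomial ring $\mathbb{F}_3[t]$. Here $\Delta(G)=Z(G)$ has infinite index, so $G$ acts regularly on every $H_n$ with $n\ge4$. However, $G$ has exponent $3$, and so $\{1,s,s^2\}$ is a triangle of $\Cay(G,S)$ for each $s\in S$. Our construction does cover $H_3$ under one further assumption.

\begin{thm}\label{three}
Let $G$ be a countable group in which $\Delta(G)$ has infinite index. Suppose that $G$ has an abelian quotient $A$ such that $\{a^3 : a\in A\}$ is infinite. Then $G$ acts regularly on $H(\F)$ for every non-empty family $\F$ of finite complete coloured graphs with at least three vertices each. In particular, $H_n$ is a Cayley graph of $G$ for all $n\ge3$.
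\end{thm}

\begin{proof}
Write $\bar g$ for the image of $g\in G$ in $A$. The kernel $N$ of the homomorphism $g\mapsto\bar g^{\,3}$ has infinite index. For fixed $u,v,w\in G$, the solutions $z$ of $zu^{-1}zv^{-1}zw^{-1}=1$ lie in one coset of $N$. Therefore, by Lemma~\ref{L-quad}, the element $z$ in Lemma~\ref{L-generic} can be chosen so that also $1\notin EEE$.

With this choice, the proof of Lemma~\ref{L-step} produces no triangle of the form (c), since such a triangle would give $1=(xv^{-1})(vy^{-1})(yx^{-1})\in EEE$. Hence Claim~2 holds for cliques with three vertices too. The application of Claim~2 was the only point in the construction where the members of $\F$ were required to have at least four vertices, so the rest of the construction applies unchanged.
\end{proof}

\end{document}
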